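\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage[unicode]{hyperref}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\renewcommand{\d}{{\mathrm d}}
\newcommand\bQ{\mathbb Q}
\newcommand\bZ{\mathbb Z}
\newcommand\bC{\mathbb C}
\newcommand\bK{\mathbb K}
\newcommand\cG{\mathcal G}
\newcommand\cL{\mathcal L}
\newcommand\cM{\mathcal M}
\newcommand\cN{\mathcal N}
\newcommand\cO{\mathcal O}
\newcommand\ba{\mathbf a}
\newcommand\bU{\mathbf U}
\newcommand\bV{\mathbf V}
\newcommand\bW{\mathbf W}
\newcommand\bg{\boldsymbol\gamma}
\newcommand\fm{\mathfrak m}
\begin{document}

\title[Linear independence of generalized $q$-logarithms]{On the linear independence of generalized $q$-logarithms and their derivatives}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
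Let $q=1/p$ for an integer $p$, $|p|>1$. We show that $1$, the $q$-harmonic series $\sum_{n\ge1}q^n/(1-q^n)$ and its first $k$ derivatives in $q$ span a $\bQ$-vector space of dimension at least
$$
\frac{\log|p|}{\log|p|+C}\,(k+2),
$$
with $C$ an absolute constant. Thus the dimension grows linearly for every $p$, and the $k+2$ numbers are linearly independent for all but finitely many~$p$. An estimate of the same shape holds for any functionally independent family of generalized $q$-logarithms at real torsion points, and for Pisot and Salem bases. When no derivatives are taken, the values of such a family are linearly independent at every Pisot base. The proofs use determinants built on dilated tails of the series.
\end{abstract}

\maketitle

\section{Historical notes}
\label{s1}

The $q$-harmonic series
$$
\zeta_q(1)=\sum_{n=1}^\infty\frac{q^n}{1-q^n}=\sum_{n=1}^\infty\tau(n)q^n,
$$
where $\tau(n)$ is the number of divisors of $n$, entered the theory of irrational numbers in 1948. P.~Erd\H os \cite{Er48} then found long runs of zeros in its base $p$ expansion, for $q=1/p$ and an integer $p>1$. Forty years later J.-P.~B\'ezivin \cite{Be88} and P.~Borwein \cite{Bo91} gave analytic methods that also cover the $q$-logarithm. By combining their ideas, W.~Zudilin \cite{Zu16} proved the irrationality of the generalized $q$-logarithm
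\begin{equation}
\ell_p(x,z)=x\sum_{n=1}^\infty\frac{z^n}{p^n-x}=\sum_{a,b\ge1}q^{ab}x^az^b
\label{ell}
\end{equation}
at nonzero rational $x$ and $z$ in its domain of convergence.

Behind such results stands a question modelled on Siegel's theory of $E$- and $G$-functions: if several series of this kind are linearly independent as functions of~$q$, are their values at $q=1/p$ linearly independent? For quasimodular series one has Nesterenko's theorem \cite{Ne96}, but $\zeta_q(1)$ is not among them. Pad\'e approximations give the answer for a few numbers at a time; see \cite{Ta04}, or \cite{PvA07} for $1$, $\zeta_q(1)$, $\zeta_q(2)$, where $\zeta_q(s)=\sum_{n\ge1}n^{s-1}q^n/(1-q^n)$. For long families they give much less than is expected. For instance, the lower bound of C.~Krattenthaler, T.~Rivoal and Zudilin \cite{KRZ06} for the dimension of the span of $\zeta_q(3),\zeta_q(5),\dots,\zeta_q(s)$ has order~$\sqrt s$.

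The method of Erd\H os has been developed as well. For integer $p$, F.~Luca and Y.~Tachiya proved the irrationality of Lambert series with periodic coefficients \cite{LT14} and the linear independence of the generating series of the higher divisor functions \cite{LT17}; see also \cite{DT19}. The method relies on making many consecutive coefficients divisible by high powers of an integer, and this limits it in two ways. First, it adapts poorly to algebraic bases. The independence over $\bQ(\sqrt5)$ of $1$ and the sums of the reciprocals of the Fibonacci and of the Lucas numbers is recorded as unknown in \cite[Remark~1.1]{DST20}. Second, it needs small coefficients. In the derivative
\begin{equation}
\Bigl(q\frac{\d}{\d q}\Bigr)^j\zeta_q(1)=\sum_{n=1}^\infty n^j\tau(n)q^n,
\label{der}
\end{equation}
the $n$-th coefficient occupies about $j\log n/\log|p|$ digits, far more than the congruences control. We know of no earlier linear independence result for an unbounded number of the series~\eqref{der}.

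\section{Principal results}
\label{s2}

We begin with the simplest case.

\begin{theorem}
\label{th1}
There is an absolute constant $C>0$ with the following property. For all integers $p$ and $k$ with $|p|>1$ and $k\ge0$, the values at $q=1/p$ of
$$
1,\quad\zeta_q(1),\quad\frac{\d}{\d q}\zeta_q(1),\quad\dots,\quad\frac{\d^k}{\d q^k}\zeta_q(1)
$$
span a $\bQ$-vector space of dimension at least $(k+2)\log|p|/(\log|p|+C)$. In particular, they are linearly independent over $\bQ$ if $\log|p|>C(k+1)$.
\end{theorem}

Call an algebraic integer $p\in\bC$ \emph{admissible} if $|p|>1$ and its conjugates other than $p$ and $\bar p$ lie in the closed unit disc. Say that it is \emph{of Pisot type} if they lie in the open disc. The rational integers with $|p|>1$ are of Pisot type, and the Salem numbers are admissible.

By a generalized $q$-logarithm at a real torsion point we mean a function
\begin{equation}
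\lambda(q)=\ell_{q^{-m}}(\varepsilon q^\alpha,\eta q^\beta)=\sum_{a,b\ge1}\varepsilon^a\eta^bq^{mab+\alpha a+\beta b},
\label{lam}
\end{equation}
where $m\ge1$ and $\alpha,\beta>-m$ are integers and $\varepsilon,\eta\in\{\pm1\}$. The parameters may vary from one function to another.

\begin{theorem}
\label{th2}
Let $\lambda_1,\dots,\lambda_D$ be functions of the form \eqref{lam} such that $1,\lambda_1,\dots,\lambda_D$ are linearly independent over $\bQ(q)$.

\textup{(a)} There is $C=C(\lambda_1,\dots,\lambda_D)>0$ such that, for every admissible $p$ of degree $d$ and every $k\ge0$, the numbers $1$ and $\lambda_i^{(j)}(1/p)$, where $1\le i\le D$ and $0\le j\le k$, span a $\bQ(p)$-vector space of dimension at least
\begin{equation}
\frac{\log|p|}{\log|p|+Cd}\,\bigl(D(k+1)+1\bigr).
\label{dim}
\end{equation}
In particular, they are linearly independent over $\bQ(p)$ if $\log|p|>CdD(k+1)$.

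\textup{(b)} For every $p$ of Pisot type, the numbers $1,\lambda_1(1/p),\dots,\lambda_D(1/p)$ are linearly independent over $\bQ(p)$.
\end{theorem}

We make no use of $q$-difference equations, and so can treat a wider class. A \emph{periodic divisor function} is a finite sum of functions
\begin{equation}
n\mapsto\sum_{n_1\dotsb n_s=n}w(n_1,\dots,n_s),\qquad s\ge2,
\label{pdf}
\end{equation}
where the $n_i$ are positive integers and $w\colon\bZ^s\to\bQ$ is periodic in each variable. The choice $w=1$ gives the $s$-fold divisor function $\tau_s$.

\begin{theorem}
\label{th3}
Let $a_1,\dots,a_D$ be linearly independent periodic divisor functions and let $m\ge1$ be an integer. For an admissible $p$ of degree $d$ and $k\ge0$, let $\delta$ be the dimension of the $\bQ(p)$-span of the numbers
\begin{equation}
1\quad\text{and}\quad\sum_{n=1}^\infty\frac{n^ja_i(n)}{p^{\lfloor n/m\rfloor}},\qquad 1\le i\le D,\quad 0\le j\le k.
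\label{num}
\end{equation}

\textup{(a)} The dimension $\delta$ is at least the quantity \eqref{dim}, with $C$ depending only on $a_1,\dots,a_D$ and $m$.

\textup{(b)} If $k=0$ and $p$ is of Pisot type, then $\delta=D+1$.
\end{theorem}

The following consequence settles the question from \cite{DST20}.

\begin{corollary}
\label{cor}
For the Fibonacci numbers $F_n$ and the Lucas numbers $L_n$, the five numbers
$$
1,\quad\sum_{n=1}^\infty\frac1{F_{2n-1}},\quad\sum_{n=1}^\infty\frac1{F_{2n}},\quad\sum_{n=1}^\infty\frac1{L_{2n-1}},\quad\sum_{n=1}^\infty\frac1{L_{2n}}
$$
are linearly independent over $\bQ(\sqrt5)$.
\end{corollary}

Here is the idea for $m=1$ and integer $p$. As in \cite{Er48}, a linear relation makes the normalized tails of a series integral. The tail at $u$ equals $p^H$ times the tail at $u-H$, up to a combination of the $H$ coefficients in between. Hence a determinant whose columns list these coefficients and the tail, with one row for each of many values of $u$, is divisible by $p^H$. If $f$ divides $u$, we can add the tail at $u/f$ and gain a further factor of about $p^{H/f}$. By multiplicativity this needs no new columns of coefficients. Summing over $f$ gives enough divisibility to compete with the size of the determinant. Most of the work goes into choosing rows for which the determinant does not vanish.

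Dilated tails were used by T.~Tao and J.~Ter\"av\"ainen \cite{TT25} to prove the irrationality of $\sum\omega(n)/2^n$, and we owe that idea to them. Setting the divisibility of a nonzero determinant against its size is the principle of \cite{Be88,Zu16}. Our rows are chosen by the two-point sampling of B.~Chor and O.~Goldreich \cite{CG89}.

\medskip
We fix some conventions for the proof of Theorem~\ref{th3}. Write $\ba=(a_1,\dots,a_D)$, and let $r$ be the largest $s$ that occurs in \eqref{pdf} for these functions. We may assume that all the weights $w$ take integer values. We may also assume that they have period $m$. Indeed, let $c$ be a common period, and replace $m$ by $c^2m$ and each $w$ by $w(n_1/c,n_2/c,n_3,\dots,n_s)$, read as $0$ off the integers. This multiplies the series in \eqref{num} by $c^{2j}$.

The letter $l$ denotes a prime, and $Y$ is an integer that tends to infinity. The constants $C_1,C_2$ depend only on $\ba$ and $m$. Implied constants, and the rates in $o(\,\cdot\,)$, may depend on all the data that stay fixed as $Y\to\infty$, including $p$ and~$k$.

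\section{Divisor functions along linear forms}
\label{s3}

A \emph{convolution} of order $s=s(g)\ge2$ is a Dirichlet convolution $g=\chi_1*\dots*\chi_s$ of characters modulo $m$. It is multiplicative and $|g|\le\tau_s$. Since $g(l)=\sum_i\chi_i(l)$, it determines the multiset $\{\chi_1,\dots,\chi_s\}$. We call $g$ \emph{polar} if some $\chi_i$ is principal. For a character $\psi$ modulo $m$, the twist $g\psi$ is the convolution of the $\chi_i\psi$.

Let $\cG$ contain one representative of each class, under twisting, of convolutions of order at most $r$. For a reduced residue $b$ modulo $m$, let $\cG(b)$ consist of those $g\in\cG$ for which $g\psi=g$ implies $\psi(b)=1$. The other members of $\cG$ vanish on the class $b$.

\begin{lemma}
\label{lem1}
For each $h\ge1$ and reduced residue $b$, there are vectors $\bg_g(h,b)\in\bC^D$ of size $O(\tau_r(h))$ such that
\begin{equation}
\ba(hN)=\sum_{g\in\cG(b)}\bg_g(h,b)g(N)\quad\text{if $N\equiv b\pmod m$ and $\gcd(h,N)=1$}.
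\label{split}
\end{equation}
If $l\equiv1\pmod m$ and $l\nmid h$, then
\begin{equation}
\ba(h)=\sum_{g\in\cG}\frac{\bg_g(hl,1)}{s(g)}.
\label{recover}
\end{equation}
\end{lemma}

\begin{proof}
The value of \eqref{pdf} at $hN$ is the sum over $N_1\dotsb N_s=N$ of
$$
\sum_{h_1\dotsb h_s=h}w(h_1N_1,\dots,h_sN_s).
$$
Expand this function of $(N_1,\dots,N_s)\in((\bZ/m\bZ)^\times)^s$ in characters. The result is a combination of convolutions evaluated at $N$, and $(g\psi)(N)=\psi(b)g(N)$. This gives \eqref{split}. Replacing $h$ by $hl$ multiplies the displayed function by $s$, so that $\bg_g(hl,1)=s(g)\bg_g(h,1)$. Now \eqref{recover} is the case $N=1$ of \eqref{split}.
\end{proof}

For the rest of the section suppose that we are given a constant $A\ge1$ and, for each large $Y$, a set $\cN\subset\bZ$ and an integer $R$ such that
\begin{itemize}
\item[(N1)] $\#\cN\le R$, $Y\le R$, $\log R=o(Y)$ and $\max_{n\in\cN}\log(1+|n|)=o(Y)$;
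\item[(N2)] if a power of a prime $l\le Y$ divides a nonzero $n\in\cN$, then this power is at most $Y^A$.
\end{itemize}
Put
$$
M=\prod_{l\le Y}l^{\lfloor(A+2)\log Y/\log l\rfloor}
$$
and choose a prime $P$ with $M^{30r^2}<P\le2M^{30r^2}$. Then $\log M\asymp\log P\asymp Y$. For $n\in\cN$ define
$$
n^\flat=\gcd(M,n),\qquad N_n(t)=\frac{M(Mt+1)+n}{n^\flat}.
$$
Thus $N_0(t)=Mt+1$. For $n\ne0$, condition (N2) shows that $n^\flat$ is the part of $|n|$ made of the primes $l\le Y$, and that $M/n^\flat$ is divisible by $m$ and by all these primes. In every case $N_n(t)$ is coprime to $M$ for $t\in\bZ$, and its residue $b_n$ modulo $m$ does not depend on~$t$.

\begin{lemma}
\label{lem2}
Let $K$ and $E$ be positive integers with $\log(KE)=o(Y)$, where $E$ is squarefree, coprime to $M$, and has $O(1)$ prime factors. Let $I\subset(P,2P]$ be a half-open interval of length $P/K$, let $n\in\cN$, and let $\rho$ be an integer for which $c=\gcd(N_n(\rho),E^2)$ divides $E$. For a convolution $g$ of order $s\le r^2$ we have
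$$
\frac{KE^2}P\sum_{\substack{t\in I\\t\equiv\rho\ (\mathrm{mod}\ E^2)}}g(N_n(t))
=\sum_{\psi\bmod m}\psi(b_n)\,(g\bar\psi)(c)\,\fm(g\bar\psi,c)+O\Bigl(\frac1M\Bigr).
$$
The numbers $\fm(g',c)$ depend on $n$, $I$ and $E$, but on $\rho$ only through $c$. They vanish unless $g'$ is polar, and for polar $g'$ they satisfy
$$
\fm(g',c)=(1+o(1))\fm(g',1),\qquad(\log Y)^{-s}\ll|\fm(g',1)|=o(Y^s).
$$
\end{lemma}

\begin{proof}
Write $N_n(t)=cN$. Then $N$ runs through a reduced residue class modulo $Q=M^2E^2/(n^\flat c)$ in an interval $I'$ of length $QP/(KE^2)$. We have $cN\equiv b_n\pmod m$ and $g(cN)=g(c)g(N)$. The modulus $Q$ is a multiple of $m$ with the same prime factors as $ME$. Put $X=3M^2P$ and $Z=X^{1/(8r^2)}$, so that $N\le X$ and $Q\le M^3\le Z$.

Detect the residue class by the characters $\psi$ modulo $Q$. Apply Perron's formula, truncated at height $Z$, to each of the series
$$
\Lambda(z,g\bar\psi)=\sum_{\gcd(N,Q)=1}(g\bar\psi)(N)N^{-z},
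$$
and move the contour to $\Re z=1/2$. The series is a product of $s$ Dirichlet $L$-functions modulo $Q$. On the new contour each of them is $O((QZ)^{\max(1-\Re z,0)+\epsilon})$; see \cite[Chapters~5 and~10]{MV07}. As $(QZ)^s\le X^{1/4}$, the error is $O(X^{1-1/(9r^2)})$, which becomes $O(1/M)$ after multiplication by $KE^2/P$. A pole at $z=1$ occurs only if $\psi$ is induced by a character modulo $m$ and $g\bar\psi$ is polar. This proves the formula, with
$$
\fm(g',c)=\frac Q{\varphi(Q)}\cdot\frac1{|I'|}\int_{I'}\operatorname*{Res}_{z=1}\bigl(\Lambda(z,g')x^{z-1}\bigr)\,\d x.
$$
Note that $Q/\varphi(Q)$ and $\Lambda(z,g')$ do not depend on $c$.

Suppose that $g'=\chi_1*\dots*\chi_s$ has $j\ge1$ principal factors. Write $\Lambda(z,g')=\mathcal E(z)\prod_iL(z,\chi_i)$, where $\mathcal E(z)=\prod_{l\mid ME}\prod_i(1-\chi_i(l)l^{-z})$. In the disc $|z-1|\le1/Y$ we have $\mathcal E'/\mathcal E\ll\sum_{l\mid ME}(\log l)/l\ll\log Y$. For $x\in I'$ we have $\log x=\log x_0+o(Y)$, where $x_0=M^2P/n^\flat$ and $\log x_0\asymp Y$. Integration over the circle $|z-1|=1/Y$ therefore shows that the residue is
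$$
(1+o(1))\,\kappa\,\mathcal E(1)\frac{(\log x_0)^{j-1}}{(j-1)!},
\qquad\kappa=\lim_{z\to1}(z-1)^j\prod_iL(z,\chi_i)\ne0.
$$
Finally, Mertens' theorem gives $(\log Y)^{-s}\ll|\mathcal E(1)|\ll(\log Y)^s$ and $1\le Q/\varphi(Q)\ll\log Y$.
\end{proof}

The next lemma supplies the rows of our determinants. The values of $t$ are exponentially large in $Y$, but they are affine functions of two small integers. This is what will keep the polynomial weights $n^j$ under control. For $\Pi\in\bC[x,y]$ let $\|\Pi\|$ be the maximum of $|\Pi|$ on $[0,1]\times[1,2]$.

\begin{lemma}
\label{lem3}
Fix an integer $J\ge0$. For large $Y$ there are integers $T\le R^{C_1}$, $t'$, $t''$ and integers
$$
t_\nu=t'+t''\nu-P\nu^*\in(P,2P],\qquad\nu^*\in\bZ,\quad|\nu^*|\le T\qquad(\nu=1,\dots,T),
$$
with the following properties.

\textup{(i)} $\tau_r(N_n(t_\nu))\le T$ for all $n\in\cN$ and all $\nu$.

\textup{(ii)} For any polynomials $\Pi_{n,g}\in\bC[x,y]$ of total degree at most $2J$, indexed by $n\in\cN$ and $g\in\cG(b_n)$,
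\begin{equation}
\max_{n,g}\|\Pi_{n,g}\|\le Y^{r+1}\max_\nu\biggl|\sum_{n,g}\Pi_{n,g}\Bigl(\frac\nu T,\frac{t_\nu}P\Bigr)g(N_n(t_\nu))\biggr|.
\label{ind}
\end{equation}
\end{lemma}

\begin{proof}
Let $G$ be the number of convolutions of order at most $r$. By (N1), at most $R^3$ primes divide a nonzero difference of elements of $\cN$. In each reduced class modulo $m$ we can therefore choose $G$ primes from $(R,R^4]$ that divide no such difference. Let $E$ be the product of all the chosen primes, and put
$$
K=R^{r^2+3},\qquad T=K^9E^6.
$$
Then $T\le R^{C_1}<P$.

\emph{Choice of the points.} Take $t',t''$ independently and uniformly at random from $\{0,\dots,P-1\}$, and let $t_\nu\in(P,2P]$ be congruent to $t'+t''\nu$ modulo $P$. The $t_\nu$ are uniformly distributed and pairwise independent, and $|\nu^*|\le T$. On integers coprime to $m$ the function $\tau_s$ is a convolution, and $\tau_r^2\le\tau_{r^2}$. So Lemma~\ref{lem2} with $K=E=1$ bounds the expectation of $\tau_r(N_n(t_\nu))^2$ by $Y^{r^2}$. Hence (i) fails with probability at most $RY^{r^2}/T=o(1)$.

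Divide $(0,T]$ into $K$ equal intervals $I_0$ and $(P,2P]$ into $K$ equal intervals $I$. For a triple $(I_0,I,\rho\bmod E^2)$ and a function $\Phi$ of $\nu$, define
$$
\operatorname{Av}\Phi=\frac{K^2E^2}T\sum_{\substack{\nu\in I_0,\ t_\nu\in I\\t_\nu\equiv\rho\ (\mathrm{mod}\ E^2)}}\Phi(\nu).
$$
Let $g$ have order at most $r$. The expectation $\cM(n,g;I,\rho)$ of $\operatorname{Av}g(N_n(t_\nu))$ is the left-hand side of the formula in Lemma~\ref{lem2}. By pairwise independence, the variance is at most $K^4E^4Y^{r^2}/T$. There are $K^2E^2$ triples and at most $GR$ pairs $(n,g)$. By Chebyshev's inequality, the estimates
\begin{equation}
\bigl|\operatorname{Av}g(N_n(t_\nu))-\cM(n,g;I,\rho)\bigr|\le\frac1K
\label{sample}
\end{equation}
all hold, except with probability at most $GRY^{r^2}/K=o(1)$. Fix $t',t''$ for which (i) and \eqref{sample} hold.

\emph{Proof of \textup{(ii)}.} Let $W$ and $W'$ be the maxima on the left and on the right of \eqref{ind}. Suppose that $W=|\Pi_{n_0,g_0}(x_1,y_1)|$, and put $w_{n,g}=\Pi_{n,g}(x_1,y_1)$. Choose $I_0$ and $I$ so that the closure of $I_0\times I$ contains $(Tx_1,Py_1)$.

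For each $c\mid E$ choose $\rho_c$ modulo $E^2$ as follows. For $l\mid c$, require $N_{n_0}(\rho_c)\equiv l\pmod{l^2}$. For $l\mid E/c$, require that $l$ divide none of the $N_n(\rho_c)$, which is possible because $l>R$. Then $\gcd(N_{n_0}(\rho_c),E^2)=c$. For $n\ne n_0$ the number $N_n(\rho_c)$ is coprime to $E$, since no prime factor of $E$ divides $n-n_0$.

Apply the operator $\operatorname{Av}$ of the triple $(I_0,I,\rho_c)$ to the sum in \eqref{ind}. By \eqref{sample} and Lemma~\ref{lem2}, $\operatorname{Av}1\le\operatorname{Av}\tau_r(N_n(t_\nu))\le Y^r$. Each $\Pi_{n,g}$ equals $w_{n,g}+O(W/K)$ at the points involved, its degree being bounded. Using \eqref{sample} once more, we obtain
$$
\sum_{n,g}w_{n,g}\cM(n,g;I,\rho_c)\ll Y^rW'+\frac{RY^r}KW\ll Y^rW'+\frac W{R^2}.
$$
Now insert Lemma~\ref{lem2}. The main terms with $n\ne n_0$ add up to a number $\Omega$ that does not depend on $c$. Therefore
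\begin{equation}
\Omega+\sum_{g'}(1+o(1))v_{g'}\,g'(c)\ll Y^rW'+\frac W{R^2}\qquad\text{for all $c\mid E$}.
\label{sys}
\end{equation}
Here $g'$ runs over the distinct polar twists of members of $\cG(b_{n_0})$ and, if $g'$ is a twist of $g$,
$$
v_{g'}=w_{n_0,g}\,\fm(g',1)\sum_{\psi:\,g\bar\psi=g'}\psi(b_{n_0}).
$$
The terms of the last sum are equal to one another, by the definition of $\cG(b_{n_0})$. As $g_0$ has a polar twist, $\max|v_{g'}|\gg W(\log Y)^{-r}$.

Attach to $g'=\chi_1*\dots*\chi_s$ the point of $\bC^{\varphi(m)}$ with coordinates $\sum_i\chi_i(b)$, where $b$ runs over the reduced residues. These points are distinct, and they differ from $(1,\dots,1)$ because $s\ge2$. As $c$ runs over the divisors of $E$, the value $g'(c)$ runs over all monomials of degree at most $G$ in each coordinate of the point. Such monomials can interpolate any values at $G+1$ points. So the constant $1$ and the functions $c\mapsto g'(c)$ are linearly independent, and the matrix of their values belongs to a fixed finite set. It follows from \eqref{sys} that $\max|v_{g'}|\ll Y^rW'+W/R^2$. Thus $W\ll(Y\log Y)^rW'$, which gives \eqref{ind} for large~$Y$.
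\end{proof}

\section{Integral tails}
\label{s4}

Let $\bK=\bQ(p)$, with ring of integers $\cO$. For a vector $\bV\in\bK[x]^D$ of degree at most $k$, put
$$
\xi(\bV)=\sum_{n=1}^\infty\bV(n)\cdot\ba(n)\,p^{-\lfloor n/m\rfloor}.
$$
The vectors with $\xi(\bV)\in\bK$ form a $\bK$-subspace $\cL$ of codimension $\delta-1$. Its dimension
$$
\varkappa=D(k+1)+1-\delta
$$
is the number of independent relations among the numbers \eqref{num}. We assume that $\varkappa\ge1$, as otherwise there is nothing to prove.

The shift $\bV(u+h)$ can have degree $k$ in $u$. When there are many relations, this degree can be lowered. This step is responsible for the linear growth in \eqref{dim} when $|p|$ is small.

\begin{lemma}
\label{lem4}
Let $J=\min(k,4(\delta-1))$. There are $\varkappa'\ge\varkappa/2$ vectors $\bU_\mu(u,h)\in\bK[u,h]^D$, linearly independent over $\bK(u)$, of degree at most $J$ in $u$ and at most $k$ in $h$, of the form
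\begin{equation}
\bU_\mu(u,h)=\sum_ju^j\bV_{\mu j}(u+h)\qquad\text{with}\quad\bV_{\mu j}\in\cL.
\label{U}
\end{equation}
\end{lemma}

\begin{proof}
If $J=k$, take the vectors $\bV(u+h)$ with $\bV$ in a basis of $\cL$. Otherwise $J=4(\delta-1)<k$, and so $\varkappa>3k/4$. The vectors $\bU$ with the stated degrees form a space of dimension $(J+1)(\varkappa+\delta-1)$. Condition \eqref{U} says that the $J+k+1$ coefficients of $\bU(u,x-u)$, as a polynomial in $u$, lie in $\cL$. The solutions therefore form a $\bK$-space of dimension at least
$$
(J+1)(\varkappa+\delta-1)-(J+k+1)(\delta-1)=(J+1)\varkappa-k(\delta-1).
$$
Let $\varkappa'$ be its rank over $\bK(u)$. A projection onto $\varkappa'$ of the $D(k+1)$ coordinates embeds the space in $\bK[u]^{\varkappa'}$, so its dimension is at most $(J+1)\varkappa'$. Hence $\varkappa'\ge\varkappa-k/4\ge\varkappa/2$.
\end{proof}

After multiplying by a positive integer, we may assume that $\bV_{\mu j}\in\cO[x]^D$ and $\xi(\bV_{\mu j})\in\cO$. For multiples $u$ and $H$ of $m$ with $0\le H<u$, define the tails
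\begin{equation}
S_\mu(u,H)=\sum_{h>-H}\bU_\mu(u,h)\cdot\ba(u+h)\,p^{-\lfloor(h+H)/m\rfloor}.
\label{S}
\end{equation}
They satisfy
\begin{equation}
S_\mu(u,0)=p^{H/m}S_\mu(u,H)-\sum_{-H<h\le0}\bU_\mu(u,h)\cdot\ba(u+h)\,p^{-\lfloor h/m\rfloor}.
\label{shift}
\end{equation}
With $v=(u-H)/m$, it follows from \eqref{U} that
\begin{equation}
S_\mu(u,H)=\sum_ju^j\biggl(p^v\xi(\bV_{\mu j})-\sum_{n\le mv}\bV_{\mu j}(n)\cdot\ba(n)\,p^{v-\lfloor n/m\rfloor}\biggr)\in\cO.
\label{Sint}
\end{equation}
Moreover, for every embedding $\sigma\colon\bK\to\bC$ and uniformly in $H$,
\begin{equation}
|\sigma S_\mu(u,H)|\le\begin{cases}u^{O(1)}&\text{in general},\\u^{o(1)}&\text{if $k=0$ and $p$ is of Pisot type},\end{cases}
\qquad\text{as $u\to\infty$}.
\label{Ssize}
\end{equation}
To see this, recall that $\ba(n)=O(n^\epsilon)$. Use \eqref{S} if $\sigma p\in\{p,\bar p\}$ and \eqref{Sint} otherwise, noting that only $j=0$ occurs when $k=0$.

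\section{Determinants}
\label{s5}

For large $Y$ choose distinct primes $l_0,\dots,l_k\equiv1\pmod m$ in $(\sqrt Y,2\sqrt Y]$. A \emph{configuration} consists, for each large $Y$, of a finite nonempty set $F$ of positive integers and a positive multiple $H_f$ of $m$ for each $f\in F$, subject to two conditions. First, all prime factors of the elements of $F$ are at most $Y$ and differ from $l_0,\dots,l_k$. Second, the union $\cN$ of the sets
$$
\cN^-=\{fh:f\in F,\ -H_f<h\le0\},\qquad\cN^+=\{fh:f\in F,\ 1\le h\le Y\}
$$
satisfies (N1) and (N2) for some $R$ and $A$.

\begin{proposition}
\label{prop}
For every configuration,
\begin{equation}
\varkappa\log|p|\sum_{f\in F}H_f\le C_2\,d\,\delta\cdot\#\cN^-\cdot\log R+O(Y\cdot\#F).
\label{main}
\end{equation}
If $k=0$ and $p$ is of Pisot type, the last term can be replaced by $o(Y\cdot\#F)$.
\end{proposition}

\begin{proof}
Since $a_1,\dots,a_D$ are linearly independent, there is $H_0=H_0(\ba)$ such that $\ba(1),\dots,\ba(H_0)$ span $\bC^D$. Join distinct $f,f'\in F$ by an edge if $fh=f'h'$ for some $1\le h,h'\le H_0$. Every vertex has degree less than $H_0^2$, so the graph can be coloured with $H_0^2$ colours. Let $F'$ be a colour class with
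\begin{equation}
\sum_{f\in F'}H_f\ge H_0^{-2}\sum_{f\in F}H_f.
\label{colour}
\end{equation}

Take $J$ and $\bU_\mu$ from Lemma~\ref{lem4}, and $T$ and $t_\nu$ from Lemma~\ref{lem3}. For $f\in F'$ put $u_f(t)=M(Mt+1)/f$. The number $u_f(t_\nu)$ is a multiple of $m$ greater than $H_f$, and its logarithm is $O(Y)$. For $-H_f<h\le Y$ we have the factorization into coprime integers
\begin{equation}
u_f(t)+h=\frac{(fh)^\flat}f\cdot N_{fh}(t).
\label{fact}
\end{equation}
The first factor does not depend on $t$, and the second depends on $f$ and $h$ only through their product.

Form a matrix with rows indexed by $\nu=1,\dots,T$ and with columns of two kinds:
\begin{alignat*}{2}
&\text{(I)}\quad&&\nu^i(\nu^*)^j\,g(N_n(t_\nu)),\qquad i+j\le2J,\quad n\in\cN^-,\quad g\in\cG(b_n);\\
&\text{(II)}\quad&&\nu^i(\nu^*)^j\,S_\mu(u_f(t_\nu),0),\qquad i+j\le J,\quad f\in F',\quad1\le\mu\le\varkappa'.
\end{alignat*}
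The pairs $(\nu,\nu^*)$ and $(x,y)=(\nu/T,t_\nu/P)$ are related by an invertible affine map, so polynomials of a given degree in one pair are polynomials of the same degree in the other.

\smallskip
\emph{Step 1: the columns are linearly independent over $\bC$.}
A linear relation between them has the form
\begin{equation}
\sum_{n\in\cN^-,\,g}\Pi_{n,g}(x,y)g(N_n(t_\nu))+\sum_{f\in F',\,\mu}\Theta_{f,\mu}(x,y)S_\mu(u_f(t_\nu),0)=0
\label{rel}
\end{equation}
for all $\nu$, with $\deg\Pi_{n,g}\le2J$ and $\deg\Theta_{f,\mu}\le J$. If all $\Theta_{f,\mu}$ vanish, then so do all $\Pi_{n,g}$, by \eqref{ind}. Suppose that some $\Theta_{f,\mu}$ is nonzero. Since the $\bU_\mu$ are independent over $\bK(u)$, the vectors
$$
\bW_f(h)=\sum_\mu\Theta_{f,\mu}(x,y)\,\bU_\mu(u_f(Py),h)\in\bC[x,y,h]^D,\qquad f\in F',
$$
are not all zero. They have degree at most $2J$ in $(x,y)$ and at most $k$ in $h$. Consider the coefficients of the powers of $h$ in all their components, and normalize \eqref{rel} so that the largest norm $\|\cdot\|$ of these coefficients is~$1$.

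The second sum in \eqref{rel} equals
$$
\sum_{f\in F'}\sum_{h\ge1}\bW_f(h)\cdot\ba(u_f(t_\nu)+h)\,p^{-\lfloor h/m\rfloor}.
$$
As $\#F\le R$ and $\ba(n)=O(n^\epsilon)$, the terms with $h>Y$ contribute at most $|p|^{-Y/(2m)}$. For $1\le h\le Y$, formula \eqref{fact} reads $u_f+h=hN_{fh}$, and $b_{fh}=1$. By \eqref{split}, the remaining terms add up to $\sum_{n\in\cN^+,\,g}\Pi_{n,g}(x,y)g(N_n(t_\nu))$, where
\begin{equation}
\Pi_{n,g}=\sum_{\substack{f\in F',\ 1\le h\le Y\\fh=n}}\bW_f(h)\cdot\bg_g(h,1)\,p^{-\lfloor h/m\rfloor}.
\label{Pi}
\end{equation}
The sets $\cN^-$ and $\cN^+$ are disjoint, so \eqref{ind} gives
\begin{equation}
\|\Pi_{n,g}\|\le Y^{r+1}|p|^{-Y/(2m)}\qquad\text{for $n\in\cN^+$ and $g\in\cG$}.
\label{small}
\end{equation}

Take $n=fh_0l_i$ with $f\in F'$, $1\le h_0\le H_0$ and $0\le i\le k$. As $l_i$ divides no element of $F'$, every pair in \eqref{Pi} has the form $(f',h'l_i)$ with $f'h'=fh_0$. By the choice of $F'$, either $(f',h')=(f,h_0)$ or $h'>H_0\ge h_0$. In the second case the power of $p$ in the term is smaller in modulus by a factor of at least $|p|^{l_i/m-1}$. There are at most $Y$ terms, and their other factors have norm $Y^{O(1)}$. So \eqref{Pi} and \eqref{small} imply
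$$
\|\bW_f(h_0l_i)\cdot\bg_g(h_0l_i,1)\|\le Y^{O(1)}|p|^{-\sqrt Y/m}.
$$
By \eqref{recover}, a bound of the same form holds for $\|\bW_f(h_0l_i)\cdot\ba(h_0)\|$. Lagrange interpolation at the $k+1$ integers $h_0l_0,\dots,h_0l_k$ extends it to each coefficient of the polynomial $h\mapsto\bW_f(h)\cdot\ba(h_0)$. The vectors $\ba(h_0)$ span $\bC^D$, so all coefficients of all $\bW_f$ have norm $o(1)$. This contradicts the normalization.

\smallskip
\emph{Step 2: divisibility.}
By Step~1 the matrix has a nonzero minor $\Delta_0$ that involves all the columns. Let $\Delta$ be obtained from $\Delta_0$ by replacing each $S_\mu(u_f(t_\nu),0)$ with $S_\mu(u_f(t_\nu),H_f)$. Consider the finite sum in \eqref{shift} with $u=u_f(t_\nu)$ and $H=H_f$, multiplied by $\nu^i(\nu^*)^j$ with $i+j\le J$. By \eqref{fact} and \eqref{split}, and because $\bU_\mu$ has degree at most $J$ in $u$, it is a linear combination of the columns (I). Hence
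\begin{equation}
\Delta_0=p^B\Delta,\qquad B=\frac{\varkappa'}m\binom{J+2}2\sum_{f\in F'}H_f.
\label{div}
\end{equation}
By \eqref{Sint}, $\Delta$ is a nonzero algebraic integer in the field $\bK'$ generated over $\bK$ by the values of the characters modulo $m$.

\smallskip
\emph{Step 3: size.}
Under any embedding of $\bK'$, a column (I) has Euclidean length at most $T^{2J+2}$, by Lemma~\ref{lem3}(i). The other columns of $\Delta_0$ and of $\Delta$ have length at most $\exp(O(Y))$, by \eqref{Ssize}, and there are $O(\#F)$ of them. By Hadamard's inequality, all conjugates of $\Delta_0$ and $\Delta$ have modulus at most $\mathcal H$, where
$$
\log\mathcal H=\#\cG\cdot\#\cN^-\cdot\binom{2J+2}2(2J+2)\log T+O(Y\cdot\#F).
$$
If $k=0$ and $p$ is of Pisot type, then \eqref{Ssize} gives $o(Y\cdot\#F)$ for the last term.

A proportion $1/d$ of the embeddings of $\bK'$ fix $p$, and for these \eqref{div} bounds the conjugate of $\Delta$ by $|p|^{-B}\mathcal H$. The norm of $\Delta$ is a nonzero rational integer, so $B\log|p|\le d\log\mathcal H$. Divide this by $\binom{J+2}2$. Inequality \eqref{main} now follows from \eqref{colour} and the bounds
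$$
\binom{2J+2}2\le4\binom{J+2}2,\qquad J+1\le4\delta,\qquad\varkappa'\ge\frac\varkappa2,\qquad T\le R^{C_1}.\qedhere
$$
\end{proof}

\section{Two configurations}
\label{s6}

We now need many long progressions $\{fh:-H_f<h\le0\}$ with a small union.

\begin{proof}[Proof of Theorem~\textup{\ref{th3}(a)}]
Let $F$ be the set of $f\le Y$ coprime to $l_0\dotsb l_k$, and let $H_f=m\lfloor Y^2/f\rfloor$. Then $\cN^-\subset(-mY^2,0]$ and $\cN^+\subset[1,Y^2]$, so we have a configuration with $R=Y^3$ and $A=3$. Since $\sum_fH_f\sim mY^2\log Y$, Proposition~\ref{prop} gives
$$
(1+o(1))\,\varkappa\log|p|\cdot mY^2\log Y\le3C_2d\delta\cdot mY^2\log Y+O(Y^2).
$$
Letting $Y\to\infty$ we find that $(D(k+1)+1-\delta)\log|p|\le3C_2d\delta$. This is the required bound with $C=3C_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{th3}(b)}]
The error term in \eqref{main} is now smaller, and we can afford progressions of length only $Y$. Fix $0<\theta\le1/2$ and put $j_0=\lceil Y^{1-\theta}/\log Y\rceil$. For $j\in\bZ$, let $\mathcal S_j$ be the set of positive integers up to $Y^j$ whose prime factors are at most $Y$ and differ from $l_0$. Write $\Psi_j=\#\mathcal S_j$.

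By Rankin's trick and the prime number theorem,
$$
\Psi_{j_0}\le Y^{\theta j_0}\prod_{l\le Y}(1-l^{-\theta})^{-1}=Y^{\theta j_0}\exp\Bigl(\frac{1+o(1)}{1-\theta}j_0\Bigr)\le(e^3Y^\theta)^{j_0}.
$$
As $\Psi_0=1$, there is $j$ with $0\le j<j_0$ and $\Psi_{j+1}\le e^3Y^\theta\Psi_j$.

In the other direction, an element of $\mathcal S_{i-1}$ times a prime $l\le Y$, $l\ne l_0$, lies in $\mathcal S_i$. For $i\le j_0$, an element of $\mathcal S_i$ has at most $2Y^{1-\theta}$ prime factors. Hence $(\pi(Y)-1)\Psi_{i-1}\le2Y^{1-\theta}\Psi_i$, and so $\Psi_{i-1}\le Y^{-\theta/2}\Psi_i$ for large $Y$. Put $A_0=\lceil4/\theta\rceil$. The number of elements of $\mathcal S_j$ divisible by a prime power greater than $Y^{A_0}$ is then at most $Y\Psi_{j-A_0}\le\Psi_j/Y$. Let $F$ consist of the other elements of $\mathcal S_j$, so that $\#F\ge\Psi_j/2$, and let $H_f=m\lfloor Y/m\rfloor$.

Since $l_0^2>Y$, the absolute value of any nonzero element of $\cN$ lies in $\mathcal S_{j+1}\cup l_0\mathcal S_{j+1}$. We thus have a configuration with $A=A_0+1$ and $R=\lceil5(e^3Y^\theta)^{j_0}\rceil$. For large $Y$ it satisfies
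$$
\#\cN^-\le3\Psi_{j+1}\le6e^3Y^\theta\cdot\#F,\qquad\log R\le2\theta Y^{1-\theta}.
$$
Divide \eqref{main} by $Y\cdot\#F$ and let $Y\to\infty$ to get
$$
\varkappa\log|p|\le12e^3C_2d(D+1)\,\theta.
$$
The constant $C_2$ does not depend on the configuration, and $\theta$ can be arbitrarily small. Therefore $\varkappa=0$.
\end{proof}

\begin{proof}[Proof of Theorems~\textup{\ref{th1}} and~\textup{\ref{th2}}]
In view of \eqref{der}, Theorem~\ref{th1} is the case $D=m=1$, $a_1=\tau$ of Theorem~\ref{th3}(a).

For a function \eqref{lam}, put $n_1=ma+\beta$ and $n_2=mb+\alpha$. Then
$$
mab+\alpha a+\beta b=\lfloor n_1n_2/m\rfloor-\lfloor\alpha\beta/m\rfloor.
$$
Extending the summation to all integers $a,b$ with $n_1,n_2>0$ adds finitely many geometric series. Replacing $n_1$ and $m$ by the same multiple of each leaves the exponent unchanged, so we can use one value of $m$ for all the $\lambda_i$. In this way
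$$
q^{c_i}\lambda_i(q)=\sum_{n=1}^\infty a_i(n)q^{\lfloor n/m\rfloor}-R_i(q).
$$
Here $c_i\in\bZ$, the function $R_i\in\bQ(q)$ has no poles in $|q|<1$, and $a_i$ is a periodic divisor function supported on one residue class modulo $m$. The hypothesis of Theorem~\ref{th2} implies that the $a_i$ are linearly independent. On the support of $a_i$ the exponent $\lfloor n/m\rfloor$ is an affine function of $n$. So $1$ and the $\lambda_i^{(j)}(1/p)$ with $j\le k$ span the same $\bQ(p)$-space as the numbers \eqref{num}, and Theorem~\ref{th3} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\textup{\ref{cor}}]
With $p=(1+\sqrt5)/2$ and $q=1/p$ we have
$$
\frac1{\sqrt5F_n}=\sum_{j\ge0}(-1)^{nj}q^{n(2j+1)},\qquad\frac1{L_n}=\sum_{j\ge0}(-1)^{(n+1)j}q^{n(2j+1)}.
$$
Up to factors $\sqrt5$, the four series are therefore of the form $\sum_na_i(n)q^n$ with periodic divisor functions $a_i$. Their coefficients at $n=1,3,2,6$ are $(1,0,0,0)$, $(0,0,1,2)$, $(1,2,0,0)$ and $(0,0,1,0)$, respectively. So the $a_i$ are linearly independent, and Theorem~\ref{th3}(b) applies with $m=1$.
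\end{proof}

\section{Related questions}
\label{s7}

One expects the numbers in Theorem~\ref{th1} to be linearly independent for every $p$ and every $k$. We have proved this only when $|p|$ is large in terms of $k$; for a fixed $p$ we obtain a positive proportion. The obstacle is that for $k\ge1$ the tails have size $\exp(O(Y))$, which is too large for the short progressions of the second configuration.

The method also stops short of the $q$-zeta values $\zeta_q(s)$ with $s\ge2$. Their coefficients $\sum_{a\mid n}a^{s-1}$ are multiplicative, so the divisibility in Step~2 remains. However, their growth is not carried by a polynomial factor, and the entries of the columns (I) become exponentially large in $Y$. We know of no configuration that compensates for this. The same difficulty arises for the series $\sum_n\varphi(n)/p^n$.

Finally, when $x$ or $z$ is not a torsion point of $\bC^\times/q^{\bZ}$, the expansion of \eqref{ell} lacks the multiplicative structure used here. A counterpart of Theorem~\ref{th2} for arbitrarily many values $\ell_p(x_i,z_i)$ at such rational points seems to need another idea.

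\end{document}
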